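\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\mean}[1]{\{\!\{#1\}\!\}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\num}{\mathrm{num}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Lax--Wendroff Theorem for Nonconservative Entropy-Stable and Pressure-Equilibrium-Preserving Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonconservative methods generally converge to wrong solutions in the presence of shocks, even if they are entropy-stable.
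Nevertheless, compressible multi-fluid flows are routinely computed with two such methods, the double-flux method and Abgrall's quasi-conservative method, because they preserve pressure equilibria.
We prove Lax--Wendroff theorems for both.
For dissipative entropy-stable methods of any order that conserve the mass of each species, momentum and energy need to be conserved only on stencils of uniform composition.
Every bounded limit away from vacuum is then an entropy solution in one space dimension, and the same holds in several dimensions if the limit velocity has bounded variation.
Shocks may be arbitrarily strong, and no bound on the variation of the numerical solutions is assumed.
We construct pressure-equilibrium-preserving methods of arbitrarily high order with this property for mixtures of ideal gases and, using one passive marker, for real gases.
For monotone quasi-conservative methods, which do not conserve the transported quantity, we use logarithmic entropies to identify all limits in one dimension and limits with sharp interfaces in several dimensions.
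\end{abstract}

\section{Introduction}

For a hyperbolic conservation law
\begin{equation}\label{eq:cl}
  \partial_t u + \sum_{j=1}^d \partial_{x_j} f^j(u) = 0,
\end{equation}
the theorem of Lax and Wendroff~\cite{LW} states that bounded limits of consistent and conservative methods are weak solutions.
If the method is entropy-stable in the sense of Tadmor~\cite{Tadmor}, they also satisfy the entropy inequality.
For systems with strong shocks, this is the main theoretical reason to trust a computation that appears to have converged.

For nonconservative methods, the conclusion fails in general.
Hou and LeFloch~\cite{HL} showed that the limit solves an equation with a measure-valued source term, and the same error appears for path-conservative methods~\cite{CLMP,AK10}.
Castro et al.~\cite{CFMP} extended Tadmor's theory to methods in fluctuation form.
Recently, Artiano and Ranocha~\cite{AR} characterized entropy-preserving fluctuations algebraically, without reference to paths, and used this to construct affordable high-order methods.
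These results provide stability, but they do not say which equation the limit solves.

This question is of particular practical relevance for mixtures and real gases.
Standard conservative methods produce spurious pressure waves at material interfaces.
As observed in~\cite{AR}, the condition for a conservative flux to be pressure-equilibrium-preserving (PEP) has the same form as Tadmor's condition; see also~\cite{FTK,Chan}.
However, Klein~\cite{Klein} showed that such two-point fluxes need not exist for real gases.
The established remedies give up conservation.
The quasi-conservative method of Abgrall~\cite{Abgrall96,SA} transports a material parameter in nonconservative form, and the double-flux method of Abgrall and Karni~\cite{AK01} does not conserve the total energy.
Both have been combined with entropy-stable discretizations~\cite{ARR,BKH}.
Their conservation error is of the same formal size as the error that produces wrong shocks in~\cite{HL}, but they are observed to converge to the correct solutions.
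We are not aware of a previous Lax--Wendroff theorem for either method.

The closest positive results avoid the difficulty in different ways.
They switch to a conservative method at all large jumps~\cite{HL}, restore exact conservation by a correction~\cite{ABT}, or assume that the differentiated factor of the nonconservative product is a given function without jumps~\cite{MP}.
Recent convergence results for entropy-stable methods~\cite{AO,Ranocha26} concern conservative methods, and they identify the limit while a strong solution exists.

We consider systems that contain a density $\varrho$ and material variables $g$, such as mass fractions, and prove the following results.
\begin{enumerate}[label=(\roman*)]
\item If $\varrho$ and $\varrho g$ are conserved, the remaining equations of a dissipative entropy-stable method need to be conservative only on stencils where $g$ is constant (Theorem~\ref{thm:main}).
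This holds at every order of accuracy, for all limits if $d=1$, and for limits whose velocity has bounded variation if $d\ge2$.
\item The theorem applies to the double-flux method.
It also applies to new PEP methods of every odd order for mixtures of ideal gases and for real gases (Theorems~\ref{thm:df}--\ref{thm:real}).
\item If $g$ is transported by a monotone nonconservative method, the conservation of $\varrho g$ is recovered in the limit if $d=1$, and for sharp interfaces if $d\geq2$ (Theorem~\ref{thm:qc}).
\end{enumerate}
As in the classical theorem, boundedness and convergence of the numerical solutions are hypotheses.

The first result rests on an estimate of the conservation error by the numerical dissipation of $g$.
The entropy dissipation stays positive at shocks as the grid is refined, but the dissipation of $g$ tends to zero.
Here we use the known principle that renormalization~\cite{DL} excludes anomalous dissipation of a transported scalar~\cite{Walkington,BBDM}, together with the renormalization theorem of Bianchini and Bonicatto~\cite{BB}.
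For quasi-conservative methods this argument would be circular, since the transport equation for $g$ is what has to be proved.
Instead, we use logarithmic test functions, as in Moser's work on parabolic equations~\cite{Moser}, to show that moving an interface through the fluid would require infinite entropy dissipation.

The material is arranged as follows.
Section~\ref{sec:systems} introduces the systems and the required property of their solutions.
Section~\ref{sec:noncons} characterizes the admissible conservation errors and proves the first Lax--Wendroff theorem.
Section~\ref{sec:construct} contains the constructions, Section~\ref{sec:qc} treats quasi-conservative methods, and Section~\ref{sec:summary} summarizes the results and their limitations.

\section{Hyperbolic conservation laws with material variables}
\label{sec:systems}

We consider \eqref{eq:cl} on $(0,T)\times\T^d$, where $\T=\R/\mathbb{Z}$.
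The state $u=(\varrho,\varrho g,w)$ lies in an open set $\Omega\subset\R^n$ on which $\varrho>0$, with $g\in\R^m$.
The fluxes are smooth, and the first $m+1$ equations are
\begin{equation}\label{eq:transport}
  \partial_t\varrho+\nabla\cdot(\varrho v)=0,\qquad
  \partial_t(\varrho g)+\nabla\cdot(\varrho g\otimes v)=0,
\end{equation}
with a velocity $v=v(u)$.
We call $g$ the composition.
We fix a smooth entropy $U$ with fluxes $F^j$; convexity is not required.

A bounded function $u$ is a weak solution with data $u_0$ if
\[
  \int_0^T\!\!\int \Bigl(u\,\partial_t\varphi+\sum_j f^j(u)\,\partial_{x_j}\varphi\Bigr)dx\,dt+\int u_0\,\varphi(0,\cdot)\,dx=0
  \qquad\forall\varphi\in C_c^\infty([0,T)\times\T^d).
\]
It is an entropy solution if, in addition, the same expression with $(U,F^j)$ in place of $(u,f^j)$ is nonnegative for $\varphi\ge0$.

We use uniform periodic grids of spacing $h$ and identify grid functions $(u_i)$ with piecewise constant functions $u_h$.
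Numerical fluxes are continuous and depend on a fixed number of grid values.
For two states $u_\pm$ we write $\mean{a}=(a_-+a_+)/2$ and $\jump{a}=a_+-a_-$.
The logarithmic mean is $\mean{a}_{\log}=\jump{a}/\jump{\log a}$.

\begin{definition}\label{def:conv}
Solutions $u_h$ of a semi-discretization on $[0,T]$ \emph{converge boundedly} to $u$ with data $u_0$ if they take values in a fixed compact set $K\subset\Omega$, and $u_h\to u$ and $u_h(0)\to u_0$ almost everywhere along a sequence $h\to0$.
\end{definition}

Positive constants $c$ and $C$ may depend on $K$ and on the method, but not on $h$.

\subsection{Non-mixing solutions}

Define $\cV(u)=\int_{\T^d}\frac12\varrho|g|^2\,dx$.
We call a weak solution of \eqref{eq:transport} \emph{non-mixing} if $\cV(u(t))=\cV(u_0)$ for almost every $t$.

For $d=1$ we use mass coordinates~\cite{Wagner}.
Extend $u$ periodically and define the Lipschitz function $y$ by $\partial_xy=\varrho$ and $\partial_ty=-\varrho v$.
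If $u$ takes values in $K$, the map $(t,x)\mapsto(t,y)$ is bi-Lipschitz with Jacobian $\varrho$.
For bounded $z(t,x)=Z(t,y)$ and compactly supported Lipschitz $\varphi(t,x)=\phi(t,y)$, we have
\begin{equation}\label{eq:lagrange}
  \iint \varrho z\,(\partial_t\varphi+v\,\partial_x\varphi)\,dx\,dt=\iint Z\,\partial_t\phi\,dy\,dt.
\end{equation}

\begin{lemma}\label{lem:nonmixing}
A weak solution of \eqref{eq:transport} with values in $K$ is non-mixing if $d=1$, if $v\in L^1(0,T;BV(\T^d))$, or if $g$ and $g_0$ take values in $\{0,1\}^m$.
\end{lemma}
\begin{proof}
If $d=1$, \eqref{eq:lagrange} shows that $g$ is a periodic function of $y$ alone.
The integral of $|g|^2/2$ over one period in $y$ is $\cV$, which is therefore constant.

In the second case we use the following theorem~\cite{BB}.
Suppose that $v\in L^1_t BV_x$ locally, that $\varrho$, $1/\varrho$, $v$, and $g$ are bounded, and that \eqref{eq:transport} holds.
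Then \eqref{eq:transport} also holds with any $C^1$ function of a component of $g$ in place of $g$.
We apply this to the squares of the components, after extending $(\varrho,g,v)$ by $(\varrho_0,g_0,0)$ to $t<0$.

In the last case, $\varrho|g|^2$ is the sum of the conserved components of $\varrho g$.
\end{proof}

\section{Nonconservative methods with conservative transport}
\label{sec:noncons}

Fix an integer $r\ge1$.
Let $S_j$ be the shift by one cell in direction $j$, let $\Delta_j=S_j-1$, and set
\[
  \cD(z)=h^{d-1}\sum_{i}\sum_{j=1}^d|\Delta_j^rz_i|^2,\qquad
  \|z\|_p=\Bigl(h^{d-1}\sum_i|z_i|^p\Bigr)^{1/p}.
\]
We omit $j$ when the direction is fixed.
A \emph{stencil function} is a smooth function $R(u_{-s},\dots,u_s)$ on $\Omega^{2s+1}$.
It is evaluated along a grid line, i.e., $R_i=R(u_{i-se_j},\dots,u_{i+se_j})$.
We consider semi-discretizations
\begin{equation}\label{eq:scheme}
  h\,\partial_tu_i+\sum_{j=1}^dL^j_i=0,
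\end{equation}
where $L^j$ is a stencil function in direction $j$.
The method has order $2r-1$ if $L^j=h\,\partial_{x_j}f^j(u)+O(h^{2r})$ for smooth $u$.

\subsection{An algebraic characterization of interface remainders}

\begin{definition}\label{def:remainder}
A stencil function $R$ is an \emph{interface remainder} if
\begin{enumerate}[label=(R\arabic*)]
\item $R(u_{-s},\dots,u_s)=0$ whenever $g_{-s}=\dots=g_s$, and
\item $R(u(x-sh),\dots,u(x+sh))=O(h^{2r})$ for every smooth curve $u$ in $\Omega$ and every $x$.
\end{enumerate}
\end{definition}

This class is closed under addition and under multiplication by stencil functions.
To describe it, we call an expression
\begin{equation}\label{eq:product}
  \zeta\prod_{l}S^{b_l}\Delta^{a_l}z_l,\qquad a_l\ge1,\quad b_l\in\mathbb{Z},\quad \sum_la_l=k,
\end{equation}
a \emph{product of weight $k$} in the grid function $z$.
Here the $z_l$ are components of $z$, and $\zeta$ is a globally defined smooth function of finitely many shifts of $z$.

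By the fundamental theorem of calculus, $\Delta\zeta$ is a sum of products of weight one.
Since $\Delta(ab)=(\Delta a)Sb+a\Delta b$, the operator $\Delta$ maps a product of weight $k$ to a sum of products of weight $k+1$.
If the original product has a difference of a given component as a factor, so does each resulting product.

\begin{lemma}\label{lem:structure}
On states in $K$, every interface remainder is a finite sum of products of weight $2r$ in $q=(\varrho,g,w)$, each of which has a difference of a component of $g$ as a factor.
\end{lemma}
\begin{proof}
We multiply $R$ by $\prod_k\chi(q_k)$, where $\chi$ is a smooth cutoff equal to one on $K$, and extend it by zero.
Thus, we may assume that $R$ is globally defined and satisfies (R1) and (R2).

We use $q_{-s}$ and $\delta_a=\Delta^aq_{-s}$, $1\le a\le2s$, as linear coordinates, and give $\delta_a$ the weight $a$.
By (R1), $R$ vanishes if the $g$-components of all $\delta_a$ vanish.
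Hence, $R$ is a linear combination of these components with smooth coefficients.
Expanding the coefficients in $\delta$ by Taylor's formula yields
\[
  R=\sum_{|\alpha|<2r}\zeta_\alpha(q_{-s})\,\delta^\alpha+\sum_{|\alpha|=2r}\zeta_\alpha(q_{-s},\delta)\,\delta^\alpha,
\]
where every monomial contains a difference of $g$.

For $k<2r$, let $P_k(q_{-s},\delta)$ be the sum of the terms of weight $k$.
Suppose that one of these sums is not identically zero, and take the smallest such $k$.
Along a smooth curve we have $\delta_a=h^a(q^{(a)}(x)+O(h))$, and therefore
\[
  R=h^kP_k\bigl(q(x),q'(x),\dots,q^{(2s)}(x)\bigr)+O(h^{k+1}).
\]
Since the derivatives of $q$ at $x$ are arbitrary, this contradicts (R2).
Hence, only terms of weight at least $2r$ remain.

Finally, we lower each weight to exactly $2r$, keeping one difference of $g$.
This is done by writing $\Delta^a=S\Delta^{a-1}-\Delta^{a-1}$ or by absorbing a first difference into the coefficient.
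\end{proof}

\begin{lemma}\label{lem:estimate}
Let $u$ be a grid function with values in $K$.
Then $\cD(\Psi(u))\le C_\Psi\cD(u)$ for every smooth function $\Psi$ on $\Omega$.
Moreover, for every interface remainder $R$ and every grid function $\varphi$ with $|\varphi|\le1$,
\begin{equation}\label{eq:key}
  \Bigl|h^{d-1}\sum_i\varphi_iR_i\Bigr|\le C\,\cD(g)^{\frac1{2r}}\bigl(\cD(u)+\cD(\varphi)\bigr)^{1-\frac1{2r}}.
\end{equation}
\end{lemma}
\begin{proof}
We first derive the discrete Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
  N_a:=\|\Delta^az\|_{2r/a}\le C\|z\|_\infty^{1-a/r}\|\Delta^rz\|_2^{a/r},\qquad1\le a\le r,
\end{equation}
for scalar periodic $z$.
Set $N_0=\|z\|_\infty$.
For $1\le a<r$ and $p=2r/a>2$, summation by parts and H\"older's inequality give
\[
  N_a^p=-h^{d-1}\sum_i(S\Delta^{a-1}z)_i\,\Delta\bigl(|\Delta^az|^{p-2}\Delta^az\bigr)_i
  \le CN_{a-1}N_a^{p-2}N_{a+1}.
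\]
If some $N_a$ vanishes, $z$ is constant along grid lines and \eqref{eq:GN} is trivial.
Otherwise, the sequence $\log N_a+\frac12a^2\log C$ is convex, which proves \eqref{eq:GN}.

After cutting off $\Psi$ outside $K$, the difference $\Delta^r\Psi(u)$ is a sum of products of weight $r$ in $u$.
By H\"older's inequality and \eqref{eq:GN}, the norm $\|\cdot\|_2$ of each product is at most $C\|\Delta^ru\|_2$.
This proves the first claim.
In particular, $\cD(q)\le C\cD(u)$.

Now set $z=(q,\varphi)$.
By Lemma~\ref{lem:structure}, $\varphi R$ is a sum of products of weight $2r$ in $z$, each containing a difference of $g$.
Suppose that a product has a factor $S^b\Delta^{r+k}z_l$ with $k\ge1$.
The rest $X$ of this product has weight $r-k$, and
\[
  \sum_i(S^b\Delta^{r+k}z_l)_i\,X_i=(-1)^k\sum_i(S^{b+k}\Delta^rz_l)_i\,(\Delta^kX)_i.
\]
Here $\Delta^kX$ is a sum of products of weight $r$.
Thus, it suffices to bound products \eqref{eq:product} of weight $2r$ in which all $a_l\le r$ and some $z_l$ is a component of $g$.
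H\"older's inequality with the exponents $2r/a_l$ and \eqref{eq:GN} bound the norm $\|\cdot\|_1$ of such a product by
\[
  C\prod_l\cD(z_l)^{\frac{a_l}{2r}}\le C\,\cD(g)^{\frac1{2r}}\cD(z)^{1-\frac1{2r}}.\qedhere
\]
\end{proof}

\subsection{A Lax--Wendroff theorem}

\begin{definition}\label{def:admissible}
The method \eqref{eq:scheme} is \emph{admissible} on $K$ if the following conditions hold for all grid functions with values in $K$.
\begin{enumerate}[label=(A\arabic*)]
\item There are consistent numerical fluxes and interface remainders $R^j$ such that
\[
  h\,\partial_tu_i+\sum_j\bigl(f^{\num,j}_{i+e_j/2}-f^{\num,j}_{i-e_j/2}\bigr)=\sum_jR^j_i,
\]
and the components of $R^j$ in the equations for $\varrho$ and $\varrho g$ vanish.
\item There are consistent numerical entropy fluxes and interface remainders $R^{U,j}$ such that
\[
  h\,\partial_tU(u_i)+\sum_j\bigl(F^{\num,j}_{i+e_j/2}-F^{\num,j}_{i-e_j/2}\bigr)=-\Pi_i+\sum_jR^{U,j}_i,
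\]
where $\Pi_i\ge0$ and $h^{d-1}\sum_i\Pi_i+\cD(g)\ge c\,\cD(u)$.
\item The composition is dissipated, i.e., $\frac{d}{dt}\cV(u_h)\le-c\,\cD(g)$.
\end{enumerate}
\end{definition}

For uniform composition, an admissible method is conservative and entropy-stable, with a dissipation that controls differences of order $r$.
Where the composition varies, both properties may be violated, and there is no smallness condition on the violation.

\begin{theorem}\label{thm:main}
Let the method \eqref{eq:scheme} be admissible on $K$, and let $u_h$ be solutions with values in $K$.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $\kappa$, independent of $h$, such that the total entropy $\int U(u_h)\,dx+\kappa\cV(u_h)$ does not increase.
\item With a constant independent of $h$ and $t$,
\[
  \Bigl|\int u_h(t)\,dx-\int u_h(0)\,dx\Bigr|\le C\bigl(\cV(u_h(0))-\cV(u_h(t))\bigr)^{\frac1{2r}}.
\]
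\item If $u_h$ converges boundedly to $u$, then $u$ solves \eqref{eq:transport}.
If $u$ is non-mixing, it is an entropy solution of the full system \eqref{eq:cl}.
In particular, this is the case if $d=1$ or if $v\in L^1(0,T;BV(\T^d))$.
\end{enumerate}
\end{theorem}
\begin{proof}
We sum (A2) and apply \eqref{eq:key} with $\varphi=1$.
Young's inequality gives
\[
  \frac{d}{dt}\int U(u_h)\,dx\le-c\,\cD(u_h)+\cD(g_h)+C\,\cD(g_h)^{\frac1{2r}}\cD(u_h)^{1-\frac1{2r}}
  \le-\frac c2\cD(u_h)+C'\cD(g_h).
\]
Adding a large multiple of (A3) proves (a).
Since $U$ and $\varrho|g|^2$ are bounded on $K$, we also obtain
\begin{equation}\label{eq:weakBV}
  \int_0^T\cD(u_h)\,dt\le C,
\end{equation}
with $C$ independent of $T$.
For (b), we sum (A1) and use \eqref{eq:key}, H\"older's inequality in time, \eqref{eq:weakBV}, and (A3).

We turn to (c).
The equations for $\varrho$ and $\varrho g$ are conservative, so the classical Lax--Wendroff argument gives \eqref{eq:transport}.
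Multiplying (A3) by $T-t$ and integrating yields
\[
  c\int_0^T(T-t)\,\cD(g_h)\,dt\le\int_0^T\bigl(\cV(u_h(0))-\cV(u_h(t))\bigr)dt.
\]
If $u$ is non-mixing, the right-hand side tends to zero.
Hence, $\int_0^{T'}\cD(g_h)\,dt\to0$ for every $T'<T$.

Let $\varphi$ be a test function with $|\varphi|\le1$ that vanishes for $t\ge T'$.
Its grid values satisfy $\cD(\varphi)=O(h^{2r-1})$.
By \eqref{eq:key} and \eqref{eq:weakBV}, every interface remainder satisfies
\[
  \Bigl|\int_0^Th^{d-1}\sum_i\varphi_iR_i\,dt\Bigr|\le C\Bigl(\int_0^{T'}\cD(g_h)\,dt\Bigr)^{\frac1{2r}}\longrightarrow0.
\]
Now we multiply (A1) and (A2) by $h^{d-1}\varphi_i$, sum by parts in space, and integrate by parts in time.
The left-hand sides converge as in the classical argument, and the remainders vanish in the limit.
For $\varphi\ge0$, the term $\Pi_i$ has the sign required by the entropy inequality.
The last assertion follows from Lemma~\ref{lem:nonmixing}.
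\end{proof}

\begin{remark}\label{rem:compare}
Admissibility can often be checked by comparison.
Suppose that two methods of order $2r-1$ have the same equations for $\varrho$ and $\varrho g$, and that their stencil functions agree for uniform composition.
Their difference is then a sum of interface remainders, and so is its product with $U'(u_i)$.
Thus, if one of the methods is admissible, so is the other.
\end{remark}

\section{Constructing pressure-equilibrium-preserving methods}
\label{sec:construct}

We apply Theorem~\ref{thm:main} to the compressible Euler equations.
They consist of \eqref{eq:transport} and
\begin{equation}\label{eq:euler}
  \partial_t(\varrho v)+\nabla\cdot(\varrho v\otimes v)+\nabla p=0,\qquad
  \partial_tE+\nabla\cdot((E+p)v)=0,
\end{equation}
where $E=\varepsilon+\frac12\varrho|v|^2$ and $\varepsilon$ is the internal energy density.
A method is PEP if $\partial_tv_i=0$ and $\partial_tp_i=0$ whenever $v$ and $p$ are constant on the stencil.

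For mixtures of ideal gases, $\varepsilon=\Gamma(g)p$, where $\Gamma=1/(\gamma-1)$ is smooth and positive on an open convex set of compositions.
We take $\varrho,p>0$ and use the entropy pair
\[
  U=\varrho\sigma,\qquad F^j=Uv_j,\qquad\sigma=\Gamma\log\beta+\log\varrho,\qquad\beta=\varrho/p.
\]
For fixed $g$, this is the usual strictly convex entropy of a single ideal gas.

\subsection{The double-flux method}
\label{sec:df}

Let $r=1$.
We start from the conservative Rusanov flux $f^{\num}=\mean{f}-\frac\lambda2\jump{u}$ with constant $\lambda$.
In direction $j$, its species flux and its mass flux $f^\varrho$ are related by
\[
  f^{\varrho g}=f^\varrho\mean{g}-\tfrac14\bigl(\varrho_-(\lambda+v_{j,-})+\varrho_+(\lambda-v_{j,+})\bigr)\jump{g}.
\]
The first term conserves $\cV$.
Hence, (A3) holds for $\lambda>\max_K|v|$.

Consider any three-point method with fluctuations $D^\pm$, and let $\omega=U'$.
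The calculation in~\cite{CFMP} and \cite[Section~3.1]{AR} gives, in each direction,
\begin{equation}\label{eq:production}
\begin{gathered}
  h\,\partial_tU(u_i)+F^{\num}_{i+1/2}-F^{\num}_{i-1/2}=-\tfrac12\bigl(\cP_{i+1/2}+\cP_{i-1/2}\bigr),\\
  \cP=\omega_-\cdot D^-+\omega_+\cdot D^+-\jump{F},\qquad
  F^\num=\mean{F}+\tfrac12(\omega_-\cdot D^--\omega_+\cdot D^+).
\end{gathered}
\end{equation}
Here $D^-=f^\num-f_-$ and $D^+=f_+-f^\num$.
By consistency, $\cP=O(|\jump{u}|^2)$.

The part of $\cP$ that depends on $\lambda$ is $\frac\lambda2\jump{\omega}\cdot\jump{u}$.
If $\jump{g}=0$, strict convexity therefore gives $\cP\ge c|\jump{u}|^2$ on any given compact set, provided that $\lambda$ is large.
Let $\tilde\cP$ be obtained from $\cP$ by replacing $g_+$ with $g_-$ while keeping $(\varrho,v,p)_\pm$ fixed.
Then
\begin{equation}\label{eq:Ptilde}
  \tilde\cP\ge c\,|\jump{(\varrho,v,p)}|^2,\qquad|\cP-\tilde\cP|\le C|\jump{g}|\,|\jump{u}|,
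\end{equation}
and $\cP-\tilde\cP$ is an interface remainder.
Thus, (A2) holds and the Rusanov method is admissible.

The semi-discrete double-flux method~\cite{AK01} keeps the equations for $\varrho$, $\varrho g$, and $\varrho v$.
It computes $\partial_tp_i$ from the conservative method for the \emph{single} gas with $\Gamma=\Gamma(g_i)$ and the same grid values of $(\varrho,v,p)$.
Since the Rusanov method for a single ideal gas is PEP, so is the double-flux method.
It is consistent because the pressure equation $\partial_tp+v\cdot\nabla p+\gamma p\nabla\cdot v=0$ contains no derivative of $g$.
For uniform composition, it coincides with the conservative method.
Remark~\ref{rem:compare} gives the following result.

\begin{theorem}\label{thm:df}
For mixtures of ideal gases, the double-flux method based on the Rusanov flux with $\lambda\ge\lambda_0(K)$ is admissible on $K$.
Hence, it satisfies the conclusions of Theorem~\ref{thm:main}.
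\end{theorem}

\subsection{High-order methods for mixtures of ideal gases}

We describe the contribution of one direction $j$ to the time derivatives; the method is the sum of these contributions.
Let $Q$ be the skew-symmetric central difference matrix with $Qz=h\,\partial_{x_j}z+O(h^{2r+1})$, and let $A=(\Delta^r)^T\Delta^r$.
Both matrices have vanishing row sums.
In sums over $k$, means and jumps refer to $(u_-,u_+)=(u_i,u_k)$.
We use three facts about smooth two-point functions $a$ and $b$.
\begin{enumerate}[label=(F\arabic*)]
\item If $b$ is symmetric and $a$ is antisymmetric, then $\sum_k(2Q_{ik}b+A_{ik}a)$ is a difference of numerical fluxes consistent with $b(u,u)$.
For smooth $u$ it equals $h\,\partial_{x_j}b(u,u)+O(h^{2r})$.
This is the usual flux differencing argument~\cite{LMR}.
\item The expression $z_i(A\tilde z)_i-\Delta^rz_i\,\Delta^r\tilde z_i$ is a difference of numerical fluxes consistent with zero.
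This follows by applying $z_i(\Delta^TX)_i-X_i\Delta z_i=z_iX_{i-1}-z_{i+1}X_i$ a total of $r$ times.
\item If $a$ vanishes for $\jump{g}=0$, then $\sum_kA_{ik}a$ is an interface remainder.
If also $a=O(|\jump{u}|^2)$, so is $\sum_kQ_{ik}a$.
Indeed, the matrices act on the smooth function $x\mapsto a(u(x_i),u(x))$, whose derivative at $x_i$ vanishes in the second case.
\end{enumerate}

Let $\nu>0$.
For an antisymmetric mass flux $M_{ik}$, we set
\begin{equation}\label{eq:common}
\begin{aligned}
  h\,\partial_t\varrho_i&=-\sum_kM_{ik},\\
  h\,\partial_t(\varrho g)_i&=-\sum_k\bigl(M_{ik}\mean{g}+\nu A_{ik}\jump{g}\bigr),\\
  h\,\partial_t(\varrho v)_i&=-\sum_k\bigl(M_{ik}\mean{v}+2Q_{ik}\mean{p}e_j+\nu A_{ik}\jump{v}\bigr).
\end{aligned}
\end{equation}
The chain rule gives
\begin{align}
  h\varrho_i\,\partial_tg_i&=-\sum_k\bigl(\tfrac12M_{ik}+\nu A_{ik}\bigr)\jump{g},\label{eq:g}\\
  h\,\partial_t\bigl(\tfrac12\varrho|g|^2\bigr)_i&=-\sum_k\tfrac12M_{ik}\,g_i\cdot g_k-\nu g_i\cdot(Ag)_i,\label{eq:variance}\\
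  h\,\partial_t\bigl(\tfrac12\varrho|v|^2\bigr)_i&=-\sum_k\tfrac12M_{ik}\,v_i\cdot v_k-v_{j,i}(Qp)_i-\nu v_i\cdot(Av)_i.\label{eq:kinetic}
\end{align}
Summing \eqref{eq:variance} over all cells and directions yields $\frac d{dt}\cV=-\nu\cD(g)$, which is (A3).
Moreover, $\partial_tv_i=0$ if $v$ and $p$ are constant.

For mixtures of ideal gases, we complete \eqref{eq:common} by
\begin{equation}\label{eq:ideal}
\begin{gathered}
  V_{ik}=2Q_{ik}\mean{v_j}+\nu A_{ik}\jump{p},\qquad
  M_{ik}=\mean{\varrho}_{\log}V_{ik}+\nu A_{ik}\jump{\sigma},\qquad
  p^*=\frac{\mean{\varrho}_{\log}}{\mean{\beta}_{\log}},\\
  h\,\Gamma_i\,\partial_tp_i=-\sum_k(\Gamma_ip^*+p_i)V_{ik}+H_i,\qquad
  H_i=\nu\bigl(|\Delta^rv_i|^2+|\Delta^rp_i|^2\bigr).
\end{gathered}
\end{equation}
For uniform composition and $\nu=0$, this is flux differencing with the entropy-conservative fluxes for the internal energy formulation in \cite[Section~4.7]{AR}.
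The pressure term in $V_{ik}$ is a high-order version of the interface velocity used there.

\begin{theorem}\label{thm:ideal}
For all $r\ge1$ and $\nu>0$, the method \eqref{eq:common}, \eqref{eq:ideal} has order $2r-1$, is PEP, and is admissible on every compact set of states.
Hence, it satisfies the conclusions of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
The order follows from (F1) and $H_i=O(h^{2r})$.
If $v$ and $p$ are constant, then $p^*=p$, $\sum_kV_{ik}=0$, and $H_i=0$.
Thus, the method is PEP.

Next, we verify (A1), where only the energy needs to be considered.
Write $\Gamma_i'=\nabla\Gamma(g_i)$.
Using \eqref{eq:g}, \eqref{eq:kinetic}, and $\Gamma_i=\mean{\Gamma}-\frac12\jump{\Gamma}$, we obtain
\begin{align*}
  h\,\partial_tE_i={}&-\sum_k\Bigl(\tfrac12M_{ik}\,v_i\cdot v_k+\mean{\Gamma}p^*V_{ik}+Q_{ik}(p_iv_{j,k}+p_kv_{j,i})\Bigr)\\
  &-\bigl(\nu v_i\cdot(Av)_i+\nu p_i(Ap)_i-H_i\bigr)+R_i,\\
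  R_i={}&\sum_k\Bigl(\tfrac12\jump{\Gamma}p^*V_{ik}-\frac{p_i}{\varrho_i}\bigl(\tfrac12M_{ik}+\nu A_{ik}\bigr)\Gamma_i'\cdot\jump{g}\Bigr).
\end{align*}
By (F1) and (F2), the terms other than $R_i$ form a flux difference consistent with $(E+p)v_j$.
Every summand of $R_i$ vanishes for $\jump{g}=0$, and the coefficient of $Q_{ik}$ is
\[
  \mean{v_j}\Bigl(p^*\jump{\Gamma}-\frac{p_i}{\varrho_i}\mean{\varrho}_{\log}\Gamma_i'\cdot\jump{g}\Bigr)=O(|\jump{u}|^2).
\]
By (F3), $R$ is an interface remainder.

Finally, we verify (A2).
The derivatives of $U$ with respect to $(\varrho,p,\Gamma)$ are $(\sigma+\Gamma+1,-\Gamma\beta,\varrho\log\beta)$.
Hence,
\begin{equation}\label{eq:idealU}
\begin{aligned}
  h\,\partial_tU_i={}&-\sum_kV_{ik}B(u_i,u_k)-\nu(\sigma+\Gamma+1)_i(A\sigma)_i-\beta_iH_i\\
  &-\nu\log\beta_i\sum_kA_{ik}\bigl(1+\tfrac12\jump{\sigma}\bigr)\Gamma_i'\cdot\jump{g},
\end{aligned}
\end{equation}
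where
\[
  B(u_i,u_k)=\bigl(\sigma_i+\Gamma_i+1+\tfrac12\log\beta_i\;\Gamma_i'\cdot\jump{g}\bigr)\mean{\varrho}_{\log}-\Gamma_i\beta_ip^*-\varrho_i.
\]
We have $B(u,u)=U(u)$.
The discrete product rule and the definition of the logarithmic mean give
\[
  B(u_k,u_i)-B(u_i,u_k)=\mean{\varrho}_{\log}\Bigl[\Bigl(\mean{\log\beta}+1-\frac{\mean{\beta}}{\mean{\beta}_{\log}}\Bigr)\jump{\Gamma}-\mean{\Gamma'\log\beta}\cdot\jump{g}\Bigr].
\]
This expression vanishes for $\jump{g}=0$ and is $O(|\jump{u}|^2)$.
By (F1), the symmetric part of $B$ contributes a flux difference consistent with $Uv_j$.
By (F3), the antisymmetric part and the last line of \eqref{eq:idealU} contribute interface remainders.

By (F2), $(\sigma+\Gamma+1)A\sigma$ equals $|\Delta^r\sigma|^2+\Delta^r\Gamma\,\Delta^r\sigma$ up to a flux difference, and $\Delta^r\Gamma\,\Delta^r\sigma$ is an interface remainder.
Thus, the identity in (A2) holds, and direction $j$ contributes $\nu|\Delta^r\sigma_i|^2+\beta_iH_i$ to $\Pi_i$.
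Since $u$ is a smooth function of $(\sigma,v,p,g)$, the first part of Lemma~\ref{lem:estimate}, applied in these variables, gives the required lower bound.
\end{proof}

\subsection{Real gases}

A single real gas has no composition, but pressure oscillations still occur at density jumps.
We therefore add a scalar passive marker $g$ that solves \eqref{eq:transport} and equals $1/\varrho$ initially.

Let $\varepsilon=\mathcal{E}(\varrho,p)$ be smooth with $\partial_p\mathcal{E}\ne0$ on a product $I_\varrho\times I_p$ of open intervals.
The states satisfy $\varrho,1/g\in I_\varrho$ and $p\in I_p$.
Let $U(\varrho,\varepsilon)$ be the negative physical entropy density, $\vartheta>0$ the temperature, and $\omega=(\partial_\varrho U,\partial_\varepsilon U)$.
The Gibbs relation gives
\[
  \omega_2=-1/\vartheta,\qquad\psi:=\omega\cdot(\varrho,\varepsilon)-U=p/\vartheta.
\]
We assume that $(\varrho,p)\mapsto\omega$ is a diffeomorphism onto its image.
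This holds, for example, if $U$ has a positive definite Hessian on a convex set containing the states.

There are smooth, symmetric, and consistent means $\varrho^*$ and $\varepsilon^*$ with
\begin{equation}\label{eq:realEC}
  \jump{\omega}\cdot(\varrho^*,\varepsilon^*)=\jump{\psi}.
\end{equation}
Indeed, we can use Tadmor's integral $\int_0^1\nabla_\omega\psi(\omega_-+\theta\jump{\omega})\,d\theta$ for nearby states~\cite{Tadmor} and $\jump{\psi}\jump{\omega}/|\jump{\omega}|^2$ for distinct states, and join them with a symmetric cutoff.
See~\cite{KSCPH} for explicit entropy-conservative fluxes for real gases.

Set $V_{ik}=2Q_{ik}\mean{v_j}$ and $M^0_{ik}=\varrho^*V_{ik}+\nu A_{ik}\jump{\omega_1}$.
Let $\hat M^0_{ik}$ be the same expression, evaluated with the densities $1/g_i$ and $1/g_k$ and with both pressures equal to $\mean{p}$.
We complete \eqref{eq:common} by
\begin{equation}\label{eq:real}
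\begin{aligned}
  M_{ik}&=M^0_{ik}-\hat M^0_{ik}+\frac{V_{ik}-\nu A_{ik}\jump{g}}{\mean{g}},\\
  h\,\partial_t\varepsilon_i&=-\sum_k\bigl((\varepsilon^*+p_i)V_{ik}+\nu A_{ik}\jump{\omega_2}\bigr)+\nu|\Delta^rv_i|^2-\hat W_i.
\end{aligned}
\end{equation}
To define the last term, let $W_i$ be the value of $h\,(\partial_p\mathcal{E})_i\,\partial_tp_i$ that \eqref{eq:common} and \eqref{eq:real} produce without it.
Then $\hat W_i$ is the stencil function $W_i$ evaluated at the states with density $1/g_k$, marker $g_k$, velocity $v_i$, and pressure $p_i$.

\begin{theorem}\label{thm:real}
For all $r\ge1$ and $\nu>0$, the method \eqref{eq:common}, \eqref{eq:real} has order $2r-1$ and is admissible on every compact set of states.
If $g_i(0)=1/\varrho_i(0)$ and the initial velocity and pressure are constant, they remain exactly constant, for any initial density.
\end{theorem}
\begin{proof}
The difference $M_{ik}-M^0_{ik}$ is antisymmetric and vanishes for $\jump{g}=0$.
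The coefficient of $Q_{ik}$ in this difference is symmetric and vanishes for equal states, so it is $O(|\jump{u}|^2)$.
By (F3), $\sum_k(M_{ik}-M^0_{ik})$ is an interface remainder.
In particular, the method without $\hat W$ has order $2r-1$.

For smooth states with constant $v$ and $p$, the exact value of $\partial_tp$ is zero, so $W=O(h^{2r})$.
Moreover, $W=0$ for constant states.
Therefore, $\hat W$ is an interface remainder, and the full method has order $2r-1$.

By \eqref{eq:kinetic}, (F1), and (F2), the energy equation is conservative up to $\hat W$, which proves (A1).
For the entropy, we obtain
\begin{align*}
  h\,\partial_tU_i={}&-\sum_kV_{ik}\bigl(\omega_i\cdot(\varrho^*,\varepsilon^*)-\psi_i\bigr)-\nu\,\omega_i\cdot(A\omega)_i-\frac{\nu}{\vartheta_i}|\Delta^rv_i|^2\\
  &-\omega_{1,i}\sum_k(M_{ik}-M^0_{ik})-\omega_{2,i}\hat W_i.
\end{align*}
The factor of $V_{ik}$ is symmetric by \eqref{eq:realEC} and consistent with $U$.
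Thus, the identity in (A2) holds with the contribution $\nu|\Delta^r\omega_i|^2+\nu|\Delta^rv_i|^2/\vartheta_i$ to $\Pi_i$.
The lower bound follows as before, since $u$ is a smooth function of $(\omega,v,g)$.

Finally, suppose that $v$ and $p$ are constant and $\varrho g\equiv1$.
Then $\hat M^0=M^0$, so the marker flux in \eqref{eq:common} is $V_{ik}$ and $\partial_t(\varrho g)_i=0$.
We also have $\partial_tv_i=0$, and $\partial_tp_i=0$ because $\hat W=W$.
The vector field of the method is therefore tangent to each of these manifolds of states, and they are invariant.
\end{proof}

\begin{remark}
The equilibrium property in Theorem~\ref{thm:real} requires $\varrho g=1$.
This relation is lost where the fluid has been compressed, so the property is weaker than the one in Theorem~\ref{thm:ideal}.
On the other hand, the method is smooth and needs no condition on the shape of the isobars.
It is therefore available for fluids for which conservative two-point PEP fluxes do not exist~\cite{Klein}.
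\end{remark}

\section{Quasi-conservative methods}
\label{sec:qc}

We return to the general system of Section~\ref{sec:systems} and set $r=1$.
We now discretize the equations for $\varrho$ and $w$ with consistent numerical fluxes, and we transport $g$ with the fluctuations $a\jump{g}$ and $-b\jump{g}$, i.e.,
\begin{equation}\label{eq:qc}
  h\,\partial_tg_i+\sum_j\bigl((a\jump{g})_{i-e_j/2}-(b\jump{g})_{i+e_j/2}\bigr)=0.
\end{equation}

\begin{definition}\label{def:qc}
Such a method is \emph{monotone quasi-conservative} if, in each direction, the mass flux has the form $f^\varrho=a\varrho^a-b\varrho^b$, where $a$, $b$, $\varrho^a$, and $\varrho^b$ are continuous nonnegative two-point functions on $K\times K$ with
\begin{equation}\label{eq:qcdensity}
  |\varrho^a-\varrho_+|+|\varrho^b-\varrho_-|\le C|\jump{u}|.
\end{equation}
\end{definition}

For the Rusanov flux with $\lambda>\max_K|v|$, we can take
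\[
  a=\tfrac12(\lambda+\mean{v_j}),\quad b=\tfrac12(\lambda-\mean{v_j}),\quad
  \varrho^a=\frac{\varrho_-(\lambda+v_{j,-})}{2a},\quad\varrho^b=\frac{\varrho_+(\lambda-v_{j,+})}{2b}.
\]
With $g=\Gamma$, this is the Rusanov version of Abgrall's PEP method~\cite{Abgrall96,SA}.
For Godunov and HLLC solvers without vacuum, $a$ and $b$ are the positive and negative parts of the contact speed.
In this case, $\varrho^a=\varrho^b$ is the mean density of the Riemann fan between the cell interface and the contact.

\subsection{Logarithmic entropy inequalities}

Assume that $u_h$ converges boundedly and satisfies \eqref{eq:weakBV}.
Along a subsequence, the measures $C h^{d-1}\sum_{i,j}|\Delta_ju_i|^2\,\delta_{x_i}\,dt$ converge weakly to a finite measure $\mu$ on $[0,T]\times\T^d$, where $C$ is the constant in \eqref{eq:logface} below.
We extend $u_h$ and $\mu$ periodically.

\begin{lemma}\label{lem:log}
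Let $z_h$ be scalar solutions of the linear equation \eqref{eq:qc} with the coefficients of $u_h$.
Suppose that they are locally uniformly bounded and converge almost everywhere to $z$.
Let $\ell\in\R$, and let $O$ be a relatively open subset of $[0,T)\times\R^d$ such that $\liminf_{h\to0}\inf_{O'} z_h>\ell$ for every compact $O'\subset O$.
Then $\Phi=-\log(z-\ell)$ satisfies
\begin{equation}\label{eq:log}
  \partial_t(\varrho\Phi)+\nabla\cdot(\varrho\Phi v)\le\mu\qquad\text{in }O.
\end{equation}
If $z_h(0)$ converges, this includes the initial term.
The measure $\mu$ depends neither on $z$ nor on $\ell$.
\end{lemma}
\begin{proof}
An interface contributes
\[
  X^-=-f^\varrho\Phi_-+b\varrho_-\Phi'_-\jump{z}\qquad\text{and}\qquad X^+=f^\varrho\Phi_+-a\varrho_+\Phi'_+\jump{z}
\]
to $h\,\partial_t(\varrho\Phi)$ in its left and right cell, respectively.
With $\xi=\log((z_+-\ell)/(z_--\ell))$, we have
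\[
  X^-+X^+=a\bigl(-\varrho^a\xi-\varrho_+(e^{-\xi}-1)\bigr)+b\bigl(\varrho^b\xi-\varrho_-(e^{\xi}-1)\bigr).
\]
For $\tilde\varrho\ge0$ and $\varrho>0$,
\[
  \sup_{\xi\in\R}\bigl(\tilde\varrho\xi-\varrho(e^\xi-1)\bigr)=\tilde\varrho\log\frac{\tilde\varrho}{\varrho}-\tilde\varrho+\varrho\le\frac{(\tilde\varrho-\varrho)^2}{\varrho}.
\]
Hence, \eqref{eq:qcdensity} gives
\begin{equation}\label{eq:logface}
  X^-+X^+\le C|\jump{u}|^2,
\end{equation}
with $C$ independent of $z$ and $\ell$.

For a test function $\varphi\ge0$ supported in $O$, we write
\[
  \varphi_-X^-+\varphi_+X^+=\mean{\varphi}(X^-+X^+)+\tfrac12\jump{\varphi}(X^+-X^-).
\]
The numerical flux $\frac12(X^+-X^-)$ is consistent with $\varrho\Phi v_j$ and uniformly bounded on the support of $\varphi$.
Passing to the limit proves \eqref{eq:log}.
\end{proof}

\subsection{A Lax--Wendroff theorem}

\begin{theorem}\label{thm:qc}
Let solutions $u_h$ of a monotone quasi-conservative method converge boundedly to $u$ and satisfy \eqref{eq:weakBV} with $r=1$.
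Then $u$ is a weak solution of \eqref{eq:cl}, including the equations for $\varrho g$, in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The dimension is $d=1$, and the total variation of $g_h(0)$ is uniformly bounded.
\item The dimension is arbitrary, $g_h(0)\in[0,1]^m$, and the limits $g$ and $g_0$ take values in $\{0,1\}^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equations for $\varrho$ and $w$ follow from the classical argument.
We treat one component of $g$ at a time.

In case (b), the maximum principle gives $0\le g_h\le1$.
We apply Lemma~\ref{lem:log} to $z=g$ with $\ell=-\delta$, divide by $|\log\delta|$, and let $\delta\to0$.
Since $g\in\{0,1\}$, we obtain
\[
  \partial_t(\varrho(1-g))+\nabla\cdot(\varrho(1-g)v)\le0.
\]
The choice $z=1-g$ gives the same inequality for $\varrho g$.
The two left-hand sides sum to zero by conservation of mass, so both vanish.

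In case (a), we proceed in three steps.

\emph{Step 1: monotone solutions.}
We write $g_h(0)$ as the difference of two nondecreasing, locally bounded sequences with periodic increments and uniformly bounded increase per period.
We evolve both with the linear equation \eqref{eq:qc}, so that their difference is $g_h(t)$.
Let $z_h$ be one of them.
Its increments satisfy
\[
  h\,\partial_t\jump{z}_{i+1/2}=(a\jump{z})_{i-1/2}-((a+b)\jump{z})_{i+1/2}+(b\jump{z})_{i+3/2}.
\]
Thus, they remain nonnegative and their sum over a period is constant.
If $\Lambda$ bounds $a$ and $b$, then
\[
  -\Lambda\jump{z}_{i-1/2}\le h\,\partial_tz_i\le\Lambda\jump{z}_{i+1/2}.
\]
By the theorems of Helly and Arzel\`a--Ascoli, a subsequence converges in $C([0,T];L^1_{\mathrm{loc}})$ and almost everywhere to a function $z\in BV_{\mathrm{loc}}$ with $|\partial_tz|\le\Lambda\partial_xz$.

Let $z^\pm(t,x)=z(t,x\pm)$.
Comparing point values with averages over small intervals on either side of $x$ gives
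\begin{equation}\label{eq:envelope}
  z^-(t,x)\le\liminf_{h\to0} z_h(t_h,x_h)\le\limsup_{h\to0} z_h(t_h,x_h)\le z^+(t,x)
\end{equation}
whenever $(t_h,x_h)\to(t,x)$.
The same comparison shows that $z^-$ is lower and $z^+$ is upper semicontinuous.
Moreover, $|\partial_tz|\le\Lambda\partial_xz$ implies that $z(t',x')\to z^\pm(t,x)$ as $(t',x')\to(t,x)$ within the cones $\pm(x'-x)>\Lambda|t'-t|$.

\emph{Step 2: mass coordinates.}
Let $Z$, $Z^\pm$, and $\hat\mu$ be the images of $z$, $z^\pm$, and $\mu$ in the coordinates $(t,y)$.
The change of variables is bi-Lipschitz, so $Z\in BV_{\mathrm{loc}}$.
The function $Z$ is continuous outside $J=\{Z^-<Z^+\}$.
At a point of $J$, it approaches each of the values $Z^\pm$ on a set of positive lower density.
Hence, $J$ is the approximate discontinuity set of $Z$.

By the Federer--Vol'pert theorem \cite[Theorem~3.78]{AFP}, $J$ is countably rectifiable, and $Z$ has two traces at $\cH^1$-almost every point of $J$.
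These traces must be $Z^\pm$.
Let $(n_t,n_y)$ be the unit normal pointing to the side of $Z^+$.

By \eqref{eq:envelope}, Lemma~\ref{lem:log} applies on the open set $\{z^->\ell\}$.
With \eqref{eq:lagrange}, it gives $-\partial_t\log(Z-\ell)\le\hat\mu$ on $\{Z^->\ell\}$.
The chain rule in $BV$ \cite[Theorem~3.96]{AFP} turns this into
\begin{equation}\label{eq:chain}
  -\frac{\tilde\partial_tZ}{Z-\ell}-n_t\log\frac{Z^+-\ell}{Z^--\ell}\;\cH^1|_J\le\hat\mu\qquad\text{on }\{Z^->\ell\},
\end{equation}
where $\tilde\partial_tZ$ is the diffuse part of the derivative, which vanishes on $J$.

\emph{Step 3: variation of $\ell$.}
Let $\eta>0$.
We partition the complement of $J$ into the Borel sets $\{k\eta<Z\le(k+1)\eta\}$, $k\in\mathbb{Z}$, and apply \eqref{eq:chain} with $\ell=k\eta$ on each of them.
This gives $-\tilde\partial_tZ\le\eta\hat\mu$.
Since $\eta$ is arbitrary, $\tilde\partial_tZ\ge0$.

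Let $\theta$ be the density of the absolutely continuous part of $\hat\mu$ with respect to the $\sigma$-finite measure $\cH^1|_J$.
It is finite almost everywhere.
By \eqref{eq:chain}, at $\cH^1$-almost every point of $J$ we have
\[
  -n_t\log\frac{Z^+-\ell}{Z^--\ell}\le\theta\qquad\text{for all rational }\ell<Z^-.
\]
The logarithm tends to infinity as $\ell\uparrow Z^-$, so $n_t\ge0$.
Together, these two conclusions give $\partial_tZ\ge0$.

Applying Lemma~\ref{lem:log} to $-z_h$ gives $-\partial_t\log(\ell-Z)\le\hat\mu$ on $\{Z^+<\ell\}$.
The same argument with $\ell\downarrow Z^+$ yields $\partial_tZ\le0$.
By continuity in time, $Z(t,y)=Z(0,y)$ for all $t$.
Hence, $g$ is a function of $y$ alone, and \eqref{eq:lagrange} gives the conservation law for $\varrho g$ with its initial data.
\end{proof}

In one dimension, entropy stability for uniform composition supplies both \eqref{eq:weakBV} and the entropy inequality.
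Let $\cP$ be the entropy production in \eqref{eq:production}, computed in the variables $(\varrho,g,w)$.

\begin{theorem}\label{thm:qcentropy}
Let $d=1$ and $F=Uv$.
Consider a monotone quasi-conservative method with
\begin{equation}\label{eq:qcP}
  \cP\ge c|\jump{u}|^2-C|\jump{g}|^2\qquad\text{on }K\times K.
\end{equation}
If $u_h$ converges boundedly and the total variation of $g_h(0)$ is uniformly bounded, the limit is an entropy solution of \eqref{eq:cl}.
This applies to the Rusanov version of Abgrall's method for mixtures of ideal gases with $\lambda\ge\lambda_0(K)$.
\end{theorem}
\begin{proof}
By Step~1 above, the total variation of $g_h(t)$ is uniformly bounded, and hence so is $\cD(g_h)$.
Summing \eqref{eq:production} and using \eqref{eq:qcP} gives \eqref{eq:weakBV}.
By Theorem~\ref{thm:qc}, the limit is a weak solution.

Along a subsequence, the measures $\sum_i|\Delta g_i|^2\delta_{x_i}\,dt$ converge weakly.
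Let $\hat\mu_g$ be the limit in mass coordinates.
Then \eqref{eq:production}, \eqref{eq:qcP}, and \eqref{eq:lagrange} give
\begin{equation}\label{eq:qcU}
  \partial_t(U/\varrho)\le C\hat\mu_g,
\end{equation}
including the initial term.

The monotone parts of $g$ depend on $y$ alone.
For $\eta>0$, there are only finitely many lines $y=\mathrm{const}$ per period across which one of them jumps by at least $\eta$.
On compact sets avoiding these lines, \eqref{eq:envelope} gives $\limsup_h\max|\Delta g_i|\le C\eta$.
Since $\sum_i|\Delta g_i|\le C$, the measure $\hat\mu_g$ has mass at most $C\eta$ per period outside the lines.

We multiply a nonnegative test function in \eqref{eq:qcU} by a Lipschitz cutoff in $y$ that vanishes on these lines and equals one outside a set of measure $\eta$.
No derivative of the cutoff appears.
Letting $\eta\to0$ gives $\partial_t(U/\varrho)\le0$, which is the entropy inequality.

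For uniform composition, the Rusanov version of Abgrall's method is the conservative Rusanov method.
It is smooth and consistent, so the argument leading to \eqref{eq:Ptilde} applies.
Young's inequality then gives \eqref{eq:qcP}.
\end{proof}

\section{Summary and conclusions}
\label{sec:summary}

We have proved Lax--Wendroff theorems for the two standard nonconservative approaches to compressible multi-fluid flows.
Sections~\ref{sec:systems} and~\ref{sec:noncons} show that a conservation error which vanishes for uniform composition is controlled by the numerical dissipation of the composition.
This dissipation disappears in the limit even in the presence of strong shocks, at every order of accuracy.
In Section~\ref{sec:construct}, this justifies the double-flux method and leads to high-order methods that preserve pressure equilibria, dissipate a total entropy, and have entropy solutions as limits.
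In Section~\ref{sec:qc}, logarithmic entropy inequalities recover the missing conservation law of quasi-conservative methods.

The results concern semi-discretizations on uniform periodic grids, and they identify limits without proving that limits exist.
In several dimensions, Theorem~\ref{thm:main} does not identify limits that are rough enough to mix anomalously, although the bound on the conservation error remains valid for them.
Versions of the double-flux method that freeze a temperature-dependent $\gamma$ are not covered, since they are not conservative for uniform composition.
For quasi-conservative methods, we have not treated non-monotone transport or general compositions in several dimensions.

\end{document}
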